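\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CA}{\mathcal A}
\newcommand{\CD}{\mathcal D}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CO}{\mathcal O}
\newcommand{\CT}{\mathcal T}
\newcommand{\gH}{\operatorname{H}}
\newcommand{\Num}{\operatorname{N}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}
\parindent0mm
\parskip1ex

\title[Non-extendable exceptional sequences]
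{Non-extendable exceptional sequences on Fano threefolds of Picard rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Jordan--H\"older property for semiorthogonal decompositions
fails on Fano threefolds of Picard rank two. More precisely, (a) the flag
variety of $\SL_3$ carries exceptional sequences of four line bundles to which
no exceptional object can be added, (b) a very general Verra threefold has
infinitely many inequivalent residual categories without exceptional objects,
and (c) on the blow-up of $\PP^3$ in a general sextic curve of genus three, the
residual category need not be the derived category of a curve.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Jordan--H\"older problem}
\label{subsec:JH}
Let $\CD(X)$ be the bounded derived category of a smooth complex projective
variety $X$. A common way of studying it is to split off an exceptional sequence
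$E_1,\ldots,E_n$. This gives a semiorthogonal decomposition
\[
\CD(X)=\langle\CA,E_1,\ldots,E_n\rangle,\qquad
\CA=\langle E_1,\ldots,E_n\rangle^\perp,
\]
and we call $\CA$ the {\em residual category}. The sequence is
{\em non-extendable} if $\CA$ contains no exceptional object. By mutation, this
means that no exceptional object of $\CD(X)$ can be inserted at any position.

One would like the outcome to be independent of all choices. We call two
semiorthogonal decompositions {\em commensurable} if they have refinements whose
components agree up to order and equivalence. We say that $\CD(X)$ has the
{\em Jordan--H\"older property} if any two of its decompositions are
commensurable. Such a property is what Kuznetsov's categorical approach to
rationality needs in order to produce invariants~\cite{KuzRat}.

The property fails in general. B\"ohning, Graf von Bothmer and Sosna found
non-extendable sequences of different lengths on the classical Godeaux
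surface~\cite{BBS}. Kuznetsov obtained a rational counterexample by realising a
quiver of Bondal on an iterated blow-up of $\PP^3$~\cite{KuzJH}. See
also~\cite{Krah} for a phantom on a rational surface, and~\cite{HW} for a
version involving stability conditions.

None of these surfaces and threefolds is Fano, and for Fano varieties of small
dimension there is positive evidence. On a del Pezzo surface every exceptional
sequence extends to a full one~\cite{KO}, and $\CD(\PP^2)$ has the
Jordan--H\"older property~\cite{Pir}. On threefolds with a full exceptional
sequence of four vector bundles, any two full sequences are related by mutations
and shifts~\cite{NVdB}. This leads to the following

{\bf Question.} Does the Jordan--H\"older property hold for Fano threefolds, at
least for those of small Picard rank? Is the residual category of a
non-extendable sequence an invariant of the threefold?

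A parallel question on chains of thick subcategories of Fano varieties is raised
in~\cite[Question 4.23]{HKO}. We show that both parts of the question above have
a negative answer already in Picard rank two.

\subsection{Fano threefolds with a symmetric Picard lattice}
\label{subsec:Families}
We consider the following threefolds, numbered as in the list of Mori and
Mukai~\cite{MM}.
\begin{enumerate}
\item[(2-32)] The {\em flag threefold} $\SL_3/B$, that is, a smooth divisor of
bidegree $(1,1)$ in $\PP^2\times\PP^2$.
\item[(2-6)] {\em Verra threefolds}, by which we mean smooth divisors of bidegree
$(2,2)$ in $\PP^2\times\PP^2$.
\item[(2-12)] Smooth complete intersections of three divisors of bidegree $(1,1)$
in $\PP^3\times\PP^3$. These are blow-ups of $\PP^3$ in a sextic curve of genus
three.
\item[(2-21)] Blow-ups of a smooth quadric threefold in a rational normal quartic.
\end{enumerate}
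These are the four deformation types of Picard rank two in Prokhorov's list of
$G$-Fano threefolds~\cite{Prok}. In each case the primitive generators $H_1,H_2$
of the nef cone form a basis of $\Pic(X)$, and $-K_X=\iota(H_1+H_2)$. The index
$\iota$ is $2$ for the flag threefold and $1$ otherwise. Write
$\CO(a,b)=\CO(aH_1+bH_2)$. All our examples are members of the single family
\[
s^j=\big(\CO,\;\CO(1,-1),\;\CO(\iota+j,-j),\;\CO(\iota+j+1,-j-1)\big),
\qquad j\geq0.
\]
Whenever $s^j$ is exceptional we denote its residual category by $\CA_j$.

\subsection{Short non-extendable sequences on the flag threefold}
The flag threefold has full exceptional sequences of length six. Its exceptional
sequences of six line bundles are classified in~\cite{AHW}, and all of them are
full; see also~\cite{AAGZ}. Shorter sequences behave quite differently.

{\bf Theorem A [see Theorem~\ref{thm:Flag}].}
{\em On the flag threefold, $s^j$ is a non-extendable exceptional sequence for
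every $j\geq1$. The categories $\CA_j$, $j\geq1$, are pairwise inequivalent.}

By~\cite{KO}, three is the smallest dimension in which a Fano variety with a
full exceptional sequence can have a shorter non-extendable one.

\subsection{Residual categories are not unique}
Hochschild homology is additive in semiorthogonal decompositions~\cite{KuzHH},
so a residual category carries all of $\gH^3(X,\C)$. It is therefore regarded as
a categorical counterpart of the intermediate Jacobian. The latter has dimension
nine for a Verra threefold and dimension three in the family 2-12.

{\bf Theorem B [see Theorem~\ref{thm:Verra}].}
{\em On a very general Verra threefold, $s^j$ is a non-extendable exceptional
sequence for every $j\geq0$. The categories $\CA_j$, $j\geq0$, are pairwise
inequivalent.}

In the two remaining families the blow-up formula~\cite{Orlov} provides a
residual category which is the derived category of the curve of genus three for
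2-12, and zero for 2-21.

{\bf Theorem C [see Theorem~\ref{thm:BlowUps}].}
{\em A general threefold in the family 2-12 or 2-21 has a non-extendable
exceptional sequence of four line bundles with the following property. The
residual category has no admissible subcategory equivalent to the derived
category of a smooth projective curve, and is not an admissible subcategory of
one.}

\subsection{Failure of the Jordan--H\"older property}
These discrepancies cannot be removed by decomposing further.

{\bf Theorem D [see Theorem~\ref{thm:JH}].}
{\em The Jordan--H\"older property fails for the flag threefold and for general
members of the families 2-6, 2-12 and 2-21. The flag threefold and a very
general Verra threefold have infinitely many pairwise incommensurable
decompositions.}

To our knowledge these are the first counterexamples among Fano threefolds of
Picard rank two. As in~\cite{BBS} and~\cite{KuzJH}, the obstruction is read off
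from the Euler form. This does not detect numerically trivial subcategories, and
we do not claim that $\CA_j$ is indecomposable, cf.\ Remark~\ref{rem:Sense}. Our
method says nothing about Picard rank one.

\subsection{The smallest example}
Let $X$ be the flag threefold. By Bott's theorem, $\CO(-a,-b)$ has no cohomology
precisely if $(a,b)$ lies on one of the lines $a=1$, $b=1$ or $a+b=2$.
Figure~\ref{fig:Flag} shows these lines together with
\[
s^1=\big(\CO,\;\CO(1,-1),\;\CO(3,-1),\;\CO(4,-2)\big).
\]

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.55]
\draw[gray!30] (-2.3,-4.3) grid (6.3,3.3);
\draw[thick,gray] (1,-4.3)--(1,3.3) (-2.3,1)--(6.3,1);
\draw[thick,blue] (-1.3,3.3)--(6.3,-4.3);
\fill (0,0) circle (6pt) (1,-1) circle (6pt);
\fill[red] (3,-1) circle (6pt) (4,-2) circle (6pt);
\draw[->,thick,red] (4.2,-1.2)--(5.4,-2.4);
\node at (-0.5,-0.5) {$0$};
\end{tikzpicture}
\caption{The sequence $s^1$. Sliding the red pair along the line $a+b=2$ gives
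the other $s^j$.}
\label{fig:Flag}
\end{figure}

The lines $a=1$ and $b=1$ come from the two $\PP^1$-bundle structures on $X$.
The familiar full sequences consist of two rows of three points parallel to one
of them, and the rows can be shifted against each other. The third line belongs
to no fibration. Two rows parallel to it can still be shifted freely, but each
of them has room for only two points.

The two missing objects cannot be supplied by complexes either. We shall see
that an object $E\in\CA_1$ with $c_1(E)=uH_1+vH_2$ has even $v$ and satisfies
\[
\chi(E,E)=(u+v)^2-2u^2\equiv-u^2\pmod 4.
\]
Hence $\chi(E,E)\neq1$, and $E$ is not exceptional.

The third line exists numerically in all four families, since Serre duality and
the symmetry $H_1\leftrightarrow H_2$ force $\chi(\CO(-a,-b))=0$ for
$a+b=\iota$. We have to turn this into actual vanishing of cohomology, and to
control the Euler form of $\CA_j$ as the pair slides away.

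\subsection{Plan of the paper}
Sections~\ref{sec:Background} and~\ref{sec:Setup} collect the facts we need on
Euler forms and on the four families. Section~\ref{sec:Vanishing} shows that the
sequences are exceptional, and Section~\ref{sec:Euler} computes the Euler form
of $\CA_j$. Theorems A--D are deduced in Section~\ref{sec:Proofs}.

\section{Some background on Euler forms}
\label{sec:Background}

\subsection{The numerical lattice}
\label{subsec:Lattice}
The components of a semiorthogonal decomposition of $\CD(X)$ are admissible and
have Serre functors~\cite{BK}. For such a category $\CT$, the left and right
kernels of the Euler form $\chi$ on $\operatorname{K}_0(\CT)$ therefore
coincide. We denote the quotient by $\Num(\CT)$.

Let $\CT=\langle\CT_1,\ldots,\CT_n\rangle$. By adjunction, a numerically trivial
class of $\CT_i$ is numerically trivial in $\CT$. Moreover, the form induced on
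$\bigoplus_i\Num(\CT_i)$ is block triangular with nondegenerate diagonal blocks.
Hence
\begin{equation}\label{eq:Additive}
\Num(\CT)=\bigoplus_i\Num(\CT_i)\qquad\mbox{and}\qquad
\det\chi_{\CT}=\prod_i\det\chi_{\CT_i}.
\end{equation}
In particular, all $\Num(\CT_i)$ are unimodular if $\Num(\CT)$ is.

\begin{definition}
\label{def:NumInd}
Assume that $\Num(\CT)$ is unimodular of rank two. In a basis, $\chi(e,e)$
becomes a binary quadratic form $ax^2+bxy+cy^2$. We call $b^2-4ac$ the
{\em discriminant} of $\CT$. We call $\CT$ {\em numerically indecomposable} if
$\chi(e,e)\neq\pm1$ for all $e\in\Num(\CT)$.
\end{definition}

Both notions are invariant under equivalences. For a curve $C$ of genus $g$ we
have $\chi(e,e)=(1-g)\operatorname{rk}(e)^2$, so $\CD(C)$ has discriminant $0$.

\begin{lemma}
\label{lem:NumInd}
A numerically indecomposable category $\CT$ contains no exceptional object. In
any semiorthogonal decomposition of $\CT$, one component has numerical lattice
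$\Num(\CT)$ and all the others have numerical lattice $0$.
\end{lemma}

\begin{proof}
An exceptional object $E$ has $\chi(E,E)=1$. A component whose lattice has rank
one is unimodular by~\eqref{eq:Additive}, so a generator $e$ of this lattice
would satisfy $\chi(e,e)=\pm1$.
\end{proof}

\subsection{Small values of a binary form}
The following descent argument is classical. We include it for completeness.

\begin{lemma}
\label{lem:Descent}
Let $\Theta\geq3$ and $m,n$ be integers, and put $k=m^2-\Theta mn+n^2$. If
$|k|<\Theta-2$, then $k$ is a square.
\end{lemma}

\begin{proof}
Any representation of $k$ has $mn\geq0$, for otherwise $k\geq\Theta+2$. Choose
one with $|m|+|n|$ minimal. If $mn=0$ we are done, so we may assume that
$0<m\leq n$. The pair $(m,\Theta m-n)$ also represents $k$. Hence
$\Theta m-n\geq0$, and even $\Theta m-n\geq n$ by minimality. Thus $n$ lies in
the interval $[m,\Theta m/2]$, on which $t\mapsto m^2-\Theta mt+t^2$ decreases.
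This gives $k\leq(2-\Theta)m^2\leq2-\Theta$, a contradiction.
\end{proof}

\section{The four families}
\label{sec:Setup}
From now on, $X$ is one of the threefolds of Subsection~\ref{subsec:Families}.

\subsection{Intersection numbers}
In the first three families, $H_1$ and $H_2$ are the hyperplane classes of the
two factors. For 2-21 let $H$ be the pullback of the hyperplane class of the
quadric and $E$ the exceptional divisor. Then $H_1=2H-E$ and $H_2=H$, and we
have $H^3=2$, $H^2E=0$, $HE^2=-4$ and $E^3=-10$. Setting
\[
A:=-K_X=\iota(H_1+H_2)\qquad\mbox{and}\qquad D:=H_1-H_2,
\]
we obtain the following table.
\begin{center}
\begin{tabular}{lccccl}
\toprule
family & $\iota$ & $H_1^3=H_2^3$ & $H_1^2H_2=H_1H_2^2$ & $A^3$ & $\Theta_j$\\
\midrule
2-32 & 2 & 0 & 1 & 48 & $4(j+1)^2-10$\\
2-6  & 1 & 0 & 2 & 12 & $4j(j+1)$\\
2-12 & 1 & 1 & 3 & 20 & $4j(j+1)-2$\\
2-21 & 1 & 2 & 4 & 28 & $4j(j+1)-4$\\
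\bottomrule
\end{tabular}
\end{center}
The last column lists the integer
\[
\Theta_j:=(2j+\iota)^2-\tfrac14A^3+2,
\]
which will govern the Euler form of $\CA_j$. In all four cases,
\begin{equation}\label{eq:Numbers}
A^2D=0,\qquad AD^2=-4,\qquad D^3=0.
\end{equation}

\begin{lemma}
\label{lem:Unimodular}
The lattice $\Num(X):=\Num(\CD(X))$ is unimodular of rank six. Every affine
function $\Pic(X)\to\Z$ has the form $\lambda\mapsto\chi(\CO(\lambda),e)$ for a
class $e\in\Num(X)$ with $\operatorname{rk}(e)=0$ and $c_1(e)=0$.
\end{lemma}

\begin{proof}
There are curves $C_1,C_2$ with $\det(H_i\cdot C_k)=\pm1$. In the first three
families, each of the two projections has a fibre containing a line, and we take
these two lines. For 2-21 we take a fibre of $E$ and a general line on the
quadric. Now consider the classes of
\[
\CO,\quad \CO_{H_1},\;\CO_{H_2},\quad \CO_{C_1},\;\CO_{C_2},\quad\CO_{\rm pt}.
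\]
Their Gram matrix is block anti-triangular with unimodular blocks on the
antidiagonal. Since the even cohomology of $X$ has rank six, they form a basis
of $\Num(X)$. The last three classes yield the functions
$1-\lambda\cdot C_1$, $1-\lambda\cdot C_2$ and $1$, which proves the second
claim.
\end{proof}

\subsection{The sliding sequences}
\label{subsec:Sliding}
We test exceptionality by means of the {\em co-immaculate locus}
\[
\CI:=\{\lambda\in\Pic(X)\mid\gH^\bullet(X,\CO(-\lambda))=0\},
\]
see~\cite{ABKW} and~\cite[Sections 3 and 4]{AW}. Line bundles on $X$ are
exceptional objects, so $\CO(\lambda_1),\ldots,\CO(\lambda_n)$ is an exceptional
sequence if and only if $\lambda_k-\lambda_i\in\CI$ for all $i<k$. By Serre
duality, $\CI$ is preserved by $\lambda\mapsto A-\lambda$.

For $i\in\Z$ put
\[
L_i:=\iota H_1+iD=\tfrac12A+\big(i+\tfrac\iota2\big)D.
\]
Then $s^j$ is the parallelogram $(0,D,L_j,L_{j+1})$ in $\Pic(X)$. Listing its
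differences gives the

\begin{lemma}
\label{lem:Criterion}
The sequence $s^j$ is exceptional if and only if $D$, $L_{j-1}$, $L_j$ and
$L_{j+1}$ belong to $\CI$.
\end{lemma}

\section{Vanishing along the antidiagonal}
\label{sec:Vanishing}
We call a sheaf {\em acyclic} if all its cohomology groups vanish, including
$\gH^0$.

\subsection{Divisors in $\PP^2\times\PP^2$}
Let $X\subset P=\PP^2\times\PP^2$ be given by a form $F(x,y)$ of bidegree
$(d,d)$ with $d\in\{1,2\}$, so that $\iota=3-d$. For $d=2$ we may view $F$ as a
$6\times6$ matrix. We call the Verra threefold {\em nondegenerate} if this
matrix is invertible.

\begin{proposition}
\label{prop:Divisors}
In both cases $D\in\CI$. Furthermore:
\begin{enumerate}
\item[(i)] On the flag threefold, $L_i\in\CI$ for all $i\geq0$.
\item[(ii)] On every Verra threefold $L_{-1},L_0,L_1\in\CI$, and on a
nondegenerate one also $L_2\in\CI$. On a very general one, $L_i\in\CI$ for all
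$i\geq-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The sheaves $\CO_P(-1,1)$ and $\CO_P(-1-d,1-d)$ are acyclic, whence $D\in\CI$.
For $i\geq0$ consider the exact sequence
\[
0\to\CO_P(-3-i,\,i-d)\xrightarrow{\;F\;}\CO_P(d-3-i,\,i)\to\CO_X(-L_i)\to0.
\]
If $i<d$, then both $i-d$ and $d-3-i$ lie in $\{-1,-2\}$. Hence the first two
terms are acyclic and $L_i\in\CI$. For $d=2$ this also gives
$L_{-1}=A-L_0\in\CI$.

Let $i\geq d$. Now the first two terms have cohomology in degree two only. Let
$z_0,z_1,z_2$ be variables dual to $x_0,x_1,x_2$, and let $R_{a,b}$ be the space
of polynomials of bidegree $(a,b)$ in $(z,y)$. Serre duality on the first factor
identifies $\gH^2(P,\CO_P(-3-a,b))$ with $R_{a,b}$ in such a way that $x_\nu$
acts as $\partial/\partial z_\nu$. Thus $L_i\in\CI$ if and only if
\begin{equation}\label{eq:Square}
F(\partial_z,y)\colon R_{i,\,i-d}\longrightarrow R_{i-d,\,i}
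\end{equation}
is bijective. Source and target have the same dimension. For $i=d=2$ this is the
nondegeneracy condition.

Suppose that $F=(\sum_\nu x_\nu y_\nu)^d$. The operators
$\sum_\nu y_\nu\partial/\partial z_\nu$ and
$\sum_\nu z_\nu\partial/\partial y_\nu$ generate an action of $\mathfrak{sl}_2$
on the polynomials of total degree $2i-d$, and $R_{a,b}$ is the space of weight
$b-a$. The map~\eqref{eq:Square} is the $d$-th power of the raising operator
from weight $-d$ to weight $d$, so it is bijective.

For $d=1$ this $F$ defines the flag threefold, which proves (i). For $d=2$ it
shows that the determinant of~\eqref{eq:Square} is a nonzero polynomial in the
coefficients of $F$. Removing these countably many hypersurfaces proves (ii).
\end{proof}

\subsection{The family 2-12}

\begin{proposition}
\label{prop:212}
On a general threefold in the family 2-12 we have $D,L_0,L_1,L_2\in\CI$.
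\end{proposition}

\begin{proof}
Put $P=\PP^3\times\PP^3$. The Koszul complex resolves $\CO_X(a,b)$ by the sheaves
$\Lambda^k\C^3\otimes\CO_P(a-k,b-k)$ with $0\leq k\leq3$. For $(a,b)$ equal to
$(-1,1)$, $(-1,0)$ or $(-2,1)$, each of these has one of its two degrees in
$\{-1,-2,-3\}$. Hence $D,L_0,L_1\in\CI$.

For $-L_2=(-3,2)$ only the terms with $k=1$ and $k=2$ have cohomology, and it
lies in degree three. The three bilinear equations of $X$ define, and are
equivalent to, three linear maps
\[
M_1,M_2,M_3\colon\gH^3(P,\CO_P(-5,0))\longrightarrow\gH^3(P,\CO_P(-4,1))
\]
between spaces of dimension four. Thus $L_2\in\CI$ if and only if the
endomorphism
\[
(a_1,a_2,a_3)\longmapsto
(M_2a_3-M_3a_2,\;M_3a_1-M_1a_3,\;M_1a_2-M_2a_1)
\]
of $\C^{12}$ is bijective. This is the matrix behind Strassen's equations for
tensor rank~\cite{Strassen}. For $M_1=\mathrm{id}$ its kernel is isomorphic to
that of the commutator $[M_2,M_3]$. The commutator is invertible if, for
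instance, $M_2$ and $M_3$ are the raising and lowering operators of
$\mathfrak{sl}_2$ on $\C^2\oplus\C^2$. Hence bijectivity is a nonempty open
condition on $(M_1,M_2,M_3)$.
\end{proof}

\subsection{The family 2-21}

\begin{proposition}
\label{prop:221}
On a general threefold in the family 2-21 we have $D,L_1,L_2,L_3\in\CI$.
\end{proposition}

\begin{proof}
Let $X$ be the blow-up of the quadric $Q$ in the quartic curve $C$, and let
$\CJ\subset\CO_Q$ be the ideal sheaf of $C$. The derived pushforward of
$\CO(-D)=\CO(E-H)$ is $\CO_Q(-1)$, whence $D\in\CI$. Moreover,
$K_X+L_i=(i-1)H-iE$. By Serre duality it remains to show that
\[
\CJ,\qquad\CJ^2(1)\qquad\mbox{and}\qquad\CJ^3(2)
\]
are acyclic on $Q$. For $\CJ$ this is clear.

The smooth quadrics containing a fixed $C$ form an irreducible family, so by
semicontinuity it suffices to treat one of them. Let $S^n$ be the $\SL_2$-module
of binary forms of degree $n$, and write binary quartics as
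$\sum_\nu\binom4\nu a_\nu x^{4-\nu}y^\nu$. We take for $C$ the curve of fourth
powers and for $Q$ the invariant quadric
\[
a_0a_4-4a_1a_3+3a_2^2=0.
\]
The normal space of $C$ in $Q$ at $x^4$ is spanned by $x^2y^2$ and $xy^3$. The
unipotent stabiliser of $x^4$ acts nontrivially on it, so the normal bundle is
$S^1$ tensored with a line bundle. As it has degree $10$, we obtain equivariant
isomorphisms
\[
\CJ/\CJ^2\cong S^1\otimes\CO_{\PP^1}(-5)\qquad\mbox{and}\qquad
\CJ^2/\CJ^3\cong S^2\otimes\CO_{\PP^1}(-10).
\]
In particular, $(\CJ/\CJ^2)(1)$ is acyclic. So is $\CJ(1)$, because $C$ is a
rational normal curve. Hence $\CJ^2(1)$ is acyclic.

We turn to $\CJ^3(2)$. The only nonzero cohomology groups of $\CJ(2)$ and of the
two graded pieces are
\[
\gH^0(\CJ(2))=S^4,\quad
\gH^0\big((\CJ/\CJ^2)(2)\big)=S^4\oplus S^2,\quad
\gH^1\big((\CJ^2/\CJ^3)(2)\big)=S^2.
\]
The first group injects into the second, since it is irreducible and
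$a_0a_2-a_1^2$ does not lie in $\CJ^2$. It is therefore enough to show that the
connecting map $S^4\oplus S^2\to S^2$ is nonzero. Indeed,
$\CJ(2)\to(\CJ/\CJ^3)(2)$ then induces an isomorphism on all cohomology groups.

Assume that the connecting map vanishes. Then $\gH^0\big((\CJ/\CJ^3)(2)\big)$
contains a copy of $S^2$. Let $g$ be a highest weight vector of this copy, where
$a_\nu$ has weight $4-2\nu$. The forms
\[
h=a_0a_2-a_1^2\qquad\mbox{and}\qquad T=a_0^2a_3-3a_0a_1a_2+2a_1^3
\]
are invariant under the unipotent subgroup fixing $a_0$. The chart
$Q\cap\{a_0\neq0\}$ is an affine space with coordinates $a_1/a_0$, $h/a_0^2$ and
$T/a_0^3$. The unipotent subgroup translates the first coordinate. The other two
generate $\CJ$ and have weights $-4$ and $-6$. Since $g/a_0^2$ is invariant and
has weight $-6$, it is a multiple of $T/a_0^3$. This multiple is nonzero, as
$\CJ/\CJ^3$ has no sections of finite support. We may thus assume that
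\[
g=T/a_0\qquad\mbox{on }\{a_0\neq0\}.
\]
Now consider the morphism $\C^2\to Q$ given by
\[
(a_0,\ldots,a_4)=(z^4+4tz,\;z^3+t,\;z^2,\;z,\;1).
\]
It maps the line $t=0$ into $C$, so $g/a_4^2$ pulls back to an element of
$\C[z,t]/(t^3)$. However, for $z\neq0$ this pullback equals
\[
\frac{T}{a_0}=\frac{-tz^6+10t^2z^3+2t^3}{z^4+4tz}
\equiv-tz^2+\frac{14\,t^2}{z}\pmod{t^3},
\]
which has a pole at $z=0$. This contradiction completes the proof.
\end{proof}

\section{The Euler form of the residual category}
\label{sec:Euler}
In this section we fix $j\geq0$ and assume that $s^j$ is exceptional.
By~\eqref{eq:Additive} and Lemma~\ref{lem:Unimodular}, the lattice $\Num(\CA_j)$
is unimodular of rank two. It consists of those $e\in\Num(X)$ for which the
polynomial
\[
f_e(\lambda):=\chi(\CO(\lambda),e)
\]
vanishes at $0$, $D$, $L_j$ and $L_{j+1}$.

\subsection{The quadratic form}

\begin{proposition}
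\label{prop:Form}
Let $e\in\Num(\CA_j)$ have rank $r$ and first Chern class $uH_1+vH_2$. Put
$m=u+v$ and $n=m+\iota r$. Then $e$ is determined by $(u,v)$, and
\begin{equation}\label{eq:Form}
r=2u+\frac{2jm}{\iota},\qquad\quad
-2\iota^2\chi(e,e)=m^2-\Theta_j\,mn+n^2.
\end{equation}
\end{proposition}

\begin{proof}
Write the Todd class of $X$ as $\exp(A/2)(1+\kappa)$, where
$\kappa=(2c_2(X)-A^2)/24$. From $\chi(\CO)=1$ we get $A^3/48+\kappa A/2=1$.
Together with $\chi(\CO(-D))=0$ and~\eqref{eq:Numbers} this gives $\kappa D=0$.

First let $e\in\Num(X)$ be arbitrary. We introduce the notation
\[
c_1(e)=\tfrac12(\xi A+\delta D),\qquad p=\ch_2(e)\cdot A,\qquad
q=\ch_2(e)\cdot D,
\]
so that $\xi=m/\iota$ and $\delta=u-v$. On $\Pic(X)\otimes\Q$ we use the
coordinates $(\alpha,\beta)$ given by $\lambda=(\frac12-\alpha)A+\beta D$. By
Riemann--Roch and~\eqref{eq:Numbers},
\begin{equation}\label{eq:Parabola}
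\begin{aligned}
f_e(\lambda)&=\int_X\ch(e)\exp(\alpha A-\beta D)(1+\kappa)\\
&=-(\xi+2r\alpha)\beta^2+(2\delta\alpha-q)\beta+g(\alpha),
\end{aligned}
\end{equation}
where
$g(\alpha)=g(0)+r(\alpha^3A^3/6+\alpha\kappa A)+\xi\alpha^2A^3/4+p\alpha$. In
particular,
\[
g(\tfrac12)-g(0)=r+\tfrac1{16}\xi A^3+\tfrac12p.
\]

Now let $e\in\Num(\CA_j)$ and put $\tau=j+\iota/2$. The four points of $s^j$ have
the coordinates $(\frac12,0)$, $(\frac12,1)$, $(0,\tau)$ and $(0,\tau+1)$. Hence
the restrictions of $f_e$ to the lines $\alpha=\frac12$ and $\alpha=0$ are
\[
-(\xi+r)\,\beta(\beta-1)\qquad\mbox{and}\qquad
-\xi\,(\beta-\tau)(\beta-\tau-1).
\]
Comparing coefficients with~\eqref{eq:Parabola} yields
\begin{equation}\label{eq:Solved}
q=-\xi(2\tau+1),\qquad\delta=r-2\tau\xi,\qquad
p=2\xi\tau(\tau+1)-2r-\tfrac18\xi A^3.
\end{equation}
The middle equation is the asserted formula for $r$. Thus $(u,v)$ determines $r$
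and $\ch_2(e)$, and then $f_e(0)=0$ determines $\ch_3(e)$.

Finally, Riemann--Roch gives
\[
\chi(e,e)=r^2+\tfrac12A\cdot\big(2r\ch_2(e)-c_1(e)^2\big)
=r^2+rp-\tfrac18\xi^2A^3+\tfrac12\delta^2.
\]
Substituting~\eqref{eq:Solved} and using $4\tau^2-A^3/4=\Theta_j-2$ we find
\[
-2\chi(e,e)=r^2-(\Theta_j-2)\,\xi(\xi+r).
\]
As $\iota\xi=m$ and $\iota(\xi+r)=n$, multiplication by $\iota^2$
gives~\eqref{eq:Form}.
\end{proof}

\subsection{The integral structure}

\begin{proposition}
\label{prop:Integral}
If $\iota=1$, then every $(u,v)\in\Z^2$ occurs in Proposition~\ref{prop:Form}.
On the flag threefold, $(u,v)$ occurs if and only if
\begin{equation}\label{eq:Parity}
v\equiv\binom j2(u+v)\pmod2.
\end{equation}
In all cases, $\CA_j$ has discriminant $\Theta_j^2-4$.
\end{proposition}

\begin{proof}
Given $(u,v)$, define the integer $r$ by~\eqref{eq:Form}. Choose any
$e\in\Num(X)$ of rank $r$ with $c_1(e)=uH_1+vH_2$. By~\eqref{eq:Parabola},
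\[
f_e(0)-f_e(D)-f_e(L_j)+f_e(L_{j+1})=r-\delta-2\tau\xi=0.
\]
Hence there is a unique affine function $\varphi\colon\Pic(X)\to\Q$ which agrees
with $f_e$ on $s^j$. Another choice of $e$ changes $\varphi$ by an integral
affine function, and every such change occurs by Lemma~\ref{lem:Unimodular}.
Therefore $(u,v)$ occurs if and only if $\varphi$ is integral.

The function $\varphi$ is integral on the sublattice $\Z D+\Z L_j$, which has
index $\iota$. This settles the case $\iota=1$. For $\iota=2$ the only
obstruction is $\varphi(H_1)\in\frac12\Z/\Z$. It is additive in $(u,v)$, so the
pairs which occur form a subgroup of index at most two.

On the flag threefold, let $e\in\Num(\CA_j)$. Since $2\ch_2=c_1^2-2c_2$, we have
\[
2\ch_2(e)\cdot H_1\equiv c_1(e)^2\cdot H_1=2uv+v^2\equiv v\pmod2.
\]
On the other hand $2H_1=\frac12A+D$, and~\eqref{eq:Solved} with $\xi=m/2$,
$\tau=j+1$ and $A^3=48$ gives
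\[
2\ch_2(e)\cdot H_1=\tfrac12p+q=\xi(\tau^2-\tau-4)-r=\binom j2m-2m-2u.
\]
Thus~\eqref{eq:Parity} is necessary. As it defines a subgroup of index two, it
is also sufficient.

In all cases the pairs $(u,v)$ which occur form a subgroup of index $\iota$. The
map $(u,v)\mapsto(m,n)=(m,\,2\iota u+(2j+1)m)$ has determinant $\pm2\iota$. So
$e\mapsto(m,n)$ embeds $\Num(\CA_j)$ into $\Z^2$ with index $2\iota^2$. This
index cancels the factor $2\iota^2$ in~\eqref{eq:Form}, and the discriminant is
that of $m^2-\Theta_jmn+n^2$.
\end{proof}

\begin{corollary}
\label{coro:NumInd}
If $\Theta_j>2\iota^2+2$, then $\CA_j$ is numerically indecomposable.
\end{corollary}

\begin{proof}
If $\chi(e,e)=\pm1$, then $m^2-\Theta_jmn+n^2=\mp2\iota^2$ by~\eqref{eq:Form}.
This is not a square, contradicting Lemma~\ref{lem:Descent}.
\end{proof}

\section{Comparing the decompositions}
\label{sec:Proofs}

\subsection{The residual categories}

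\begin{theorem}[Theorem A]
\label{thm:Flag}
On the flag threefold, $s^j$ is exceptional and non-extendable for all $j\geq1$,
and these $\CA_j$ are pairwise inequivalent. For $j\geq2$ they are numerically
indecomposable.
\end{theorem}

\begin{proof}
Exceptionality follows from Lemma~\ref{lem:Criterion} and
Proposition~\ref{prop:Divisors}. The numbers $\Theta_j=6,26,54,\ldots$ are
positive and distinct, so the discriminants of the $\CA_j$ are distinct. For
$j\geq2$ we apply Corollary~\ref{coro:NumInd} and Lemma~\ref{lem:NumInd}.

For $j=1$ we have $n=3m+4u$. Hence~\eqref{eq:Form} becomes
\[
\chi(e,e)=-\tfrac18\big((n-3m)^2-8m^2\big)=(u+v)^2-2u^2.
\]
By~\eqref{eq:Parity}, $v$ is even. Thus $\chi(e,e)\equiv-u^2\not\equiv1$ modulo
$4$.
\end{proof}

\begin{theorem}[Theorem B]
\label{thm:Verra}
On a very general Verra threefold, $s^j$ is exceptional and non-extendable for
all $j\geq0$, and the $\CA_j$ are pairwise inequivalent. For $j\geq1$ they are
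numerically indecomposable. For $j\in\{0,1\}$ these statements hold on every
nondegenerate Verra threefold.
\end{theorem}

\begin{proof}
Again, exceptionality follows from Lemma~\ref{lem:Criterion} and
Proposition~\ref{prop:Divisors}. Now $\Theta_j=0,8,24,\ldots$, so the
discriminants are distinct and Corollary~\ref{coro:NumInd} applies for $j\geq1$.
On $\Num(\CA_0)$ we have $\chi(e,e)=-\frac12(m^2+n^2)\leq0$, so $\CA_0$ contains
no exceptional object either.
\end{proof}

\begin{theorem}[Theorem C]
\label{thm:BlowUps}
Let $X$ be general in the family 2-12 and $j=1$, or general in the family 2-21
and $j=2$. Then $s^j$ is exceptional and non-extendable, and $\CA_j$ is
numerically indecomposable. For a smooth connected projective curve $C$, neither
of the categories $\CA_j$ and $\CD(C)$ is equivalent to an admissible
subcategory of the other.
\end{theorem}

\begin{proof}
The sequences are exceptional by Lemma~\ref{lem:Criterion} and
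Propositions~\ref{prop:212} and~\ref{prop:221}. We have $\Theta_j=6$ and
$\Theta_j=20$, respectively, so Corollary~\ref{coro:NumInd} applies. Both
$\Num(\CA_j)$ and $\Num(\CD(C))$ have rank two. By~\eqref{eq:Additive}, an
admissible embedding in either direction would identify them. But the
discriminant of $\CA_j$ is $32$ or $396$, while that of $\CD(C)$ is $0$.
\end{proof}

\subsection{Incommensurability}

\begin{theorem}[Theorem D]
\label{thm:JH}
Let $X$ be the flag threefold, a nondegenerate Verra threefold, or a general
member of the family 2-12 or 2-21. Then $\CD(X)$ has two incommensurable
semiorthogonal decompositions. On the flag threefold and on a very general Verra
threefold, the decompositions $\langle\CA_j,s^j\rangle$ with $j\geq2$ are
pairwise incommensurable.
\end{theorem}

\begin{proof}
We compare $\langle\CA_j,s^j\rangle$ with a second decomposition as follows.
\begin{center}
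\begin{tabular}{lccl}
\toprule
family & $j$ & $\Theta_j^2-4$ & components of the second decomposition\\
\midrule
2-32 & 2 & 672 & six exceptional objects\\
2-6  & 1 & 60  & $\CA_0$ and four exceptional objects\\
2-12 & 1 & 32  & $\CD(C)$ and four exceptional objects\\
2-21 & 2 & 396 & six exceptional objects\\
\bottomrule
\end{tabular}
\end{center}
Here $C$ is the curve of genus three. In the first, third and fourth row we use
Orlov's formulae for projective bundles and blow-ups~\cite{Orlov}, together with
the full exceptional sequences on projective spaces and
quadrics~\cite{Beilinson,Kapranov}.

In each row, $\CA_j$ is numerically indecomposable. By Lemma~\ref{lem:NumInd},
every refinement of $\langle\CA_j,s^j\rangle$ has exactly one component whose
lattice has rank two, and its discriminant is $\Theta_j^2-4$.

Now consider a refinement of the second decomposition. By~\eqref{eq:Additive}, a
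component whose lattice has rank two can only arise from $\CA_0$ in the second
row or from $\CD(C)$ in the third, and it has the same lattice as that category.
Its discriminant is therefore $-4$ or $0$. Hence the two decompositions are
incommensurable.

The last assertion follows in the same way, since the $\CA_j$ with $j\geq2$ are
numerically indecomposable and have distinct discriminants.
\end{proof}

\begin{remark}
\label{rem:Sense}
The Jordan--H\"older property is often phrased as uniqueness of a decomposition
into indecomposable components~\cite{KuzJH}. By Theorem~\ref{thm:JH}, however
our two decompositions are refined into indecomposable components, the resulting
lists differ. We do not prove that such finite refinements exist; if they do
not, then it is the existence part of a Jordan--H\"older theorem which fails.
By Lemma~\ref{lem:NumInd}, the categories $\CA_j$ of the table are themselves
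indecomposable unless they contain a nonzero, numerically trivial admissible
subcategory.
\end{remark}

\end{document}
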